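\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\cw}{\mathrm{cw}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sp}{\mathrm{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{The structure of graph classes of power-bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is of power-bounded clique-width if, for some $k$, the $k$-th powers of its members have bounded clique-width. We characterize these classes. They are exactly the classes whose members can be mapped into graphs of bounded clique-width without changing any distance above a fixed constant. In particular, if one power of a class has bounded clique-width, then so do all sufficiently large powers, and we locate the threshold almost exactly. We also determine all sets that occur as the set of exponents giving bounded clique-width, and show that each of them occurs for a class with finitely many forbidden induced subgraphs. These results settle the three problems posed by Bonomo, Grippo, Milani\v c and Safe when they introduced the notion.
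\end{abstract}

\section{Introduction}

This paper is about the interaction of graph powers and clique-width. The \emph{$k$-th power} $G^k$ of a graph $G$ has vertex set $V(G)$, with two distinct vertices adjacent when their distance in $G$ is at most $k$. Powers turn questions about distances into questions about adjacency. Many of the latter become tractable when the \emph{clique-width} $\cw$ is bounded~\cite{CMR}. It is therefore natural to ask, for a graph class ${\cal G}$, which of the classes ${\cal G}^k=\{G^k\mid G\in{\cal G}\}$ have bounded clique-width. Following Bonomo, Grippo, Milani\v c and Safe~\cite{BGMS}, we say that ${\cal G}$ is of \emph{power-bounded clique-width} if at least one of them does.

Classes of bounded clique-width have this property, and so do all their powers~\cite{ST}; see also~\cite{GW} for bounded treewidth. Classes of bounded diameter have it for a trivial reason. In~\cite{BGMS}, a sufficient condition extending the second example was proved and used to classify the classes defined by one forbidden induced subgraph or by two connected ones; see also~\cite[Section~7.2]{DJP}. A necessary condition comes from coarse graph theory. Every graph is quasi-isometric to its powers, and graphs of bounded clique-width are quasi-isometric to graphs of bounded treewidth~\cite{Dis,Hic,NSS}. This condition is not sufficient: connected unit interval graphs are quasi-isometric to paths, but they are not of power-bounded clique-width~\cite{BGMS}.

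To our knowledge, no general characterization has been given, and the three problems posed in~\cite{BGMS} have remained open. They ask the following.
\begin{itemize}
\item[(Q1)] If ${\cal G}^k$ has bounded clique-width, must ${\cal G}^m$ have bounded clique-width for every $m\ge k$?
\item[(Q2)] Is $\cw(G^{k+1})$ bounded by a function of $\cw(G^k)$?
\item[(Q3)] If ${\cal G}^k$ has bounded clique-width, must ${\cal G}^m$ have bounded clique-width for all but finitely many $m$?
\end{itemize}
The difficulty is that $G^k$ records distances only after rounding them up to multiples of $k$. Thus $G^k$ determines $G^m$ when $k$ divides $m$, but in general it does not.

We obtain four results. First, we answer (Q3) affirmatively. If $G^k$ has rank-width at most $\rho$, then a single decomposition witnesses that $\cw(G^m)$ is bounded by a polynomial in $m$ for all $m\ge(\rho+2)k$ (Theorem~\ref{thm:large}). This is nearly optimal, since the conclusion can fail for $m=(\rho-1)k-1$ (Proposition~\ref{prop:sharp}). As a consequence, on a class of power-bounded clique-width, distance-$m$ domination and independence can be solved in polynomial time for all large $m$, even when $m$ is part of the input.

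Second, we prove our main result, a characterization valid for arbitrary classes (Theorem~\ref{thm:main}). A class ${\cal G}$ is of power-bounded clique-width if and only if there is a constant $m_0$ such that every $G\in{\cal G}$ has a companion graph $H$ of bounded clique-width, with $V(G)\subseteq V(H)$ and
\[
\max\{\dist_H(u,v),m_0\}=\max\{\dist_G(u,v),m_0\}\qquad\text{for all }u,v\in V(G).
\]
So a hypothesis on rounded distances forces an \emph{exact} model of all long distances. The theorem also shows that the two basic examples account for all others: a power-bounded class has the metric of a class of bounded clique-width, except at distances below a fixed threshold.

Third, we determine which sets of exponents are possible (Theorem~\ref{thm:spectra}). A nonempty set of positive integers equals $\{k\mid \cw({\cal G}^k)<\infty\}$ for some ${\cal G}$ if and only if it is cofinite and closed under taking multiples. Moreover, ${\cal G}$ can be chosen with finitely many forbidden induced subgraphs. Hence (Q1) and (Q2) have negative answers.

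Finally, we show that this failure requires short odd cycles. In particular, (Q1) and (Q2) have positive answers for bipartite graphs (Theorem~\ref{thm:odd}).

Section~\ref{sec:prelim} fixes the terminology. The four results are proved, in the above order, in Sections~\ref{sec:large} to~\ref{sec:odd}, and Section~\ref{sec:discussion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs and distances.} We work with finite simple graphs. A \emph{geodesic} is a shortest path. Vertices in different components are at distance $\infty$. The distance between two sets is the least distance between their members, and is $\infty$ if one of the sets is empty. We write $N_G[x]$ for the closed neighborhood of $x$, $N^r_G[x]$ for the set of vertices at distance at most $r$ from $x$, and $N_G(S)$ for the set of vertices with a neighbor in $S$. A class is \emph{finitely defined} if it consists of the graphs that contain no member of a fixed finite set as an induced subgraph. The \emph{spectrum} of a class ${\cal G}$ is
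\[
\Sp({\cal G})=\{k\ge1\mid {\cal G}^k\text{ has bounded clique-width}\}.
\]

\medskip
\noindent{\bf Layouts and widths.} We handle clique-width through two equivalent parameters. A \emph{layout} of a set $V$ is a rooted tree $T$ with leaf set $V$ in which every internal node has a left and a right child. For a node $t$, let $X_t$ be the set of leaves below $t$.

Let $G$ be a graph on $V$. A \emph{$t$-class} of $G$ is a maximal subset of $X_t$ whose vertices have the same neighbors outside $X_t$. Every class at a node is contained in a class at its parent. The \emph{module-width} of $T$ for $G$ is the largest number of $t$-classes over all nodes $t$. The \emph{rank} of $T$ for $G$ is the largest rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X_t$ and $V\setminus X_t$. The \emph{rank-width} $\rw(G)$ is the least rank of a layout. A layout of module-width $c$ has rank at most $c$, and a layout of rank $\rho$ has module-width at most $2^\rho$.

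\begin{proposition}[Rao~\cite{Rao}, Oum--Seymour~\cite{OS}]\label{prop:widths}
If $c$ is the least module-width of a layout for $G$, then $c\le\cw(G)\le2c$. Also, $\rw(G)\le\cw(G)\le2^{\rw(G)+1}-1$.
\end{proposition}

Neither clique-width nor rank-width increases when passing to an induced subgraph, and forests have rank-width at most $1$~\cite{Oum}.

\begin{proposition}[Suchan--Todinca~\cite{ST}; see {\cite[Proposition~3.1]{BGMS}}]\label{prop:ST}
For every graph $G$ and every $k\ge1$, we have $\cw(G^k)\le4(k+1)^{\cw(G)}$.
\end{proposition}

\noindent{\bf Transductions.} An \emph{MSO transduction} from labeled trees to graphs guesses a fixed number of sets of nodes and makes a fixed number of copies of every node. It then uses fixed formulas of monadic second-order logic to specify which copies are vertices and which pairs of vertices are adjacent.

\begin{proposition}[see {\cite[Corollary~7.38]{CE}}]\label{prop:MSO}
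The graphs produced by a fixed MSO transduction from ordered binary trees, labeled over a fixed finite alphabet, have bounded clique-width.
\end{proposition}

\section{One power controls all large powers}\label{sec:large}

In this section we show that a good layout for one power is a good layout for every large power.

\begin{theorem}\label{thm:large}
Let $G$ be a graph, let $k\ge1$, and let $T$ be a layout of rank at most $\rho$ and module-width at most $c$ for $G^k$. Then for every $m\ge(\rho+2)k$ and every node $t$, there are at most $(m+1)^{2c}$ distinct sets $N_{G^m}(S)\setminus X_t$ with $S\subseteq X_t$. In particular, $T$ has module-width at most $(m+1)^{2c}$ for $G^m$.
\end{theorem}

We need two lemmas. The first says that a long geodesic crossing a cut of small rank has an edge of $G^k$ across the cut that involves no rounding.

\begin{lemma}\label{lem:jump}
Let $(X,Y)$ be a partition of $V(G)$ such that the adjacency matrix of $G^k$ between $X$ and $Y$ has rank at most $\rho$. Let $p_0\ldots p_d$ be a geodesic of $G$ with $p_0\in X$, $p_d\in Y$ and $d\ge(\rho+1)k$. Then for some $i$, the vertices $p_i$ and $p_{i+k}$ lie in different parts.
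\end{lemma}

\begin{proof}
Suppose not. Then the part containing $p_i$ depends only on $i$ modulo $k$. Since $p_0\in X$ and $p_d\in Y$, there is an $a$ with $0\le a\le k-2$, $p_a\in X$ and $p_{a+1}\in Y$. For $0\le i\le\rho$, put $x_i=p_{a+ik}\in X$ and $y_i=p_{a+1+ik}\in Y$. We have $\dist_G(x_i,y_i)=1$, and $\dist_G(x_i,y_j)=(j-i)k+1>k$ for $j>i$. So the adjacency matrix of $G^k$ between the $x_i$ and the $y_j$ is triangular with ones on the diagonal. Its rank is $\rho+1$, a contradiction.
\end{proof}

The second lemma adapts the usual way of computing distances across a cut in a graph of bounded clique-width~\cite{CV,ST}.

\begin{definition}
A \emph{portal} of \emph{length} $w$ is a triple $(A,B,w)$ with $A,B\subseteq V(G)$ and $\dist_G(a,b)\le w$ for all $a\in A$ and $b\in B$. A set of portals is \emph{exact beyond $R$} for a partition $(X,Y)$ of $V(G)$ if, for all $x\in X$ and $y\in Y$ at finite distance, one of these portals satisfies
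\[
\dist_G(x,A)+w+\dist_G(B,y)\le\max\{\dist_G(x,y),R\}.
\]
\end{definition}

\begin{lemma}\label{lem:portals}
Suppose that a set of at most $p$ portals, each of length at least $w_0$, is exact beyond $R$ for $(X,Y)$, where $R\ge w_0$. Then for every $m\ge R$ there are at most $(m-w_0+2)^p$ distinct sets $N_{G^m}(S)\cap Y$ with $S\subseteq X$.
\end{lemma}

\begin{proof}
A vertex $y\in Y$ belongs to $N_{G^m}(S)$ if and only if $\dist_G(S,A)+w+\dist_G(B,y)\le m$ for one of the portals. Indeed, this condition is sufficient by the triangle inequality and necessary by exactness. Hence $N_{G^m}(S)\cap Y$ is determined by the numbers $\min\{\dist_G(S,A),m-w_0+1\}$, one for each portal. Each of them takes at most $m-w_0+2$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $X=X_t$ and $Y=V(G)\setminus X$. For every $t$-class $A$ of $G^k$ such that $B=N_{G^k}(A)\cap Y$ is nonempty, take the portals $(A,B,k)$ and $(B,A,k)$. This gives at most $2c$ portals. If $ab$ is an edge of $G^k$ between $X$ and $Y$, in either direction, then one of the portals has $a$ in its first set and $b$ in its second.

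Consider a geodesic $p_0\ldots p_d$ from $x\in X$ to $y\in Y$. If $d\ge(\rho+1)k$, take $i$ from Lemma~\ref{lem:jump}. The portal given by the edge $p_ip_{i+k}$ satisfies
\[
\dist_G(x,A)+k+\dist_G(B,y)\le i+k+(d-i-k)=d.
\]
If $d<(\rho+1)k$, take any edge $p_ip_{i+1}$ between $X$ and $Y$. The corresponding sum is at most $d+k-1<(\rho+2)k$. So the portals are exact beyond $(\rho+2)k$, and Lemma~\ref{lem:portals} gives the bound $(m-k+2)^{2c}\le(m+1)^{2c}$.
\end{proof}

Together with Proposition~\ref{prop:widths}, the theorem answers (Q3).

\begin{corollary}\label{cor:large}
If $\cw(G^k)\le\ell$, then $\cw(G^m)\le2(m+1)^{2\ell}$ for all $m\ge(\ell+2)k$. If $\rw(G^k)\le\rho$, then $\cw(G^m)\le2(m+1)^{2^{\rho+1}}$ for all $m\ge(\rho+2)k$.
\end{corollary}

Since Theorem~\ref{thm:large} counts unions of neighborhoods, it also yields algorithms whose running time is polynomial in the exponent.

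\begin{corollary}
For every class ${\cal G}$ of power-bounded clique-width there is a constant $R$ with the following property. Given $G\in{\cal G}$ and $m\ge R$, one can find a maximum independent set and a minimum dominating set of $G^m$ in polynomial time. Consequently, the $p$-center problem on ${\cal G}$ can be solved in polynomial time up to an additive error of $R$.
\end{corollary}

\begin{proof}
Fix $k$ and $\rho$ with $\rw(G^k)\le\rho$ for all $G\in{\cal G}$, and let $R=(\rho+2)k$. A layout of rank at most $\rho$ for $G^k$ can be found in polynomial time~\cite{HO}. Let $n=|V(G)|$; we may assume that $m\le\max\{n,R\}$. Given a layout with at most $U$ unions of neighborhoods across every cut, both problems can be solved in time polynomial in $n$ and $U$~\cite{BTV}. By Theorem~\ref{thm:large}, we can take $U=(m+1)^{2^{\rho+1}}$.

The $p$-center problem asks for the least $m$ such that $p$ vertices dominate $G^m$. We can find the least such $m$ subject to $m\ge R$.
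\end{proof}

\section{A characterization of power-bounded clique-width}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
For every graph class ${\cal G}$, the following are equivalent:
\begin{enumerate}
\item ${\cal G}$ is of power-bounded clique-width.
\item ${\cal G}^m$ has bounded clique-width for all but finitely many $m$.
\item There are integers $m_0$ and $\ell$ such that for every $G\in{\cal G}$ there is a graph $H$ with $V(G)\subseteq V(H)$, $|V(H)|\le\ell\,|V(G)|$, $\cw(H)\le\ell$, and
\[
H^m[V(G)]=G^m\qquad\text{for all }m\ge m_0.
\]
\end{enumerate}
\end{theorem}

The displayed condition is equivalent to the equality of truncated distances stated in the introduction.

The edges of $G$ cannot be recovered from its large powers, so we cannot use them to define $H$. A natural substitute is to join two vertices whenever they look adjacent from far away. This is not enough. In a long path with a leaf attached to every vertex, consecutive leaves look adjacent from far away, and joining them shortens the distance between two distant leaves by two. We therefore confine such edges to clusters of bounded diameter, and connect the clusters by new paths of a fixed length. A single new path turns out to rule out any shortcut. The next two lemmas provide a sparse set of places for the new paths, and the clusters.

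Both lemmas use the following notation, for a graph $W$ with a layout $T$. For a vertex $x$, let $\tau(x)$ be the lowest node $t$ with $N_W[x]\subseteq X_t$. A vertex $x\in X_s$ is \emph{active at $s$} if it has a neighbor outside $X_s$. Two vertices that are active at $s$ and lie in the same $s$-class have a common neighbor.

Suppose that $T$ has module-width at most $c$ for $W$, and let $h=6c$. For a vertex $x$ and a $\tau(x)$-class $C$, consider the neighbors of $x$ at distance less than $h$ from $C$. If there are any, then $x$ \emph{selects} one that is nearest to $C$, with ties broken in favor of the leftmost leaf of $T$. Thus every vertex selects at most $c$ neighbors. An edge is \emph{selected} if one of its ends selects the other.

\begin{lemma}\label{lem:selected}
Any two vertices at distance exactly $h$ in $W$ are joined by a geodesic of $W$ that contains a selected edge.
\end{lemma}

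\begin{proof}
Let $P=x_0\ldots x_h$ be a geodesic, and let $t$ be the lowest node with $V(P)\subseteq X_t$. Then $P$ meets both $X_s$ and $X_{s'}$, where $s$ and $s'$ are the children of $t$.

The active vertices in one $s$-class are pairwise at distance at most $2$, so at most three of them lie on $P$. The same holds for $s'$. Since $P$ has $6c+1$ vertices, some vertex $x=x_i$ is not active at the child of $t$ above it. Say $x\in X_s$; then $X_{\tau(x)}\subseteq X_s$. Hence $P$ has a vertex outside $X_{\tau(x)}$. Reversing $P$ if necessary, we may assume that such a vertex comes after $x$. Let $x_{j+1}$ be the first one after $x$. As $N_W[x]\subseteq X_{\tau(x)}$, we have $j\ge i+1$.

Let $C$ be the $\tau(x)$-class of $x_j$. The neighbor $x_{i+1}$ of $x$ is at distance at most $j-i-1<h$ from $C$. So $x$ selects a neighbor $y$ at distance at most $j-i-1$ from some $z\in C$. Since $z$ and $x_j$ lie in the same class, $z$ is adjacent to $x_{j+1}$. Replace the part of $P$ from $x$ to $x_{j+1}$ with the edge $xy$, a geodesic from $y$ to $z$, and the edge $zx_{j+1}$. The resulting walk has length at most $h$, so it is a geodesic.
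\end{proof}

The next lemma also follows from the partitions constructed by Distel~\cite{Dis}. We include a short proof.

\begin{lemma}\label{lem:coloring}
If $T$ has module-width at most $c$ for $W$, then $V(W)$ can be colored with $2c$ colors so that any two vertices in the same connected component of a color class are at distance at most $2$ in $W$.
\end{lemma}

\begin{proof}
Isolated vertices may be colored arbitrarily. Partition the other vertices into groups, placing $x$ and $x'$ together if $\tau(x)=\tau(x')$ and they lie in the same class at a child of this node. The vertices of a group have a common neighbor. For a group $Z$, let $T_Z$ be the subtree formed by the paths from $x$ to $\tau(x)$, over all $x\in Z$.

An internal node $t$ lies in $T_Z$ exactly when some vertex of $Z$ is active at a child $s$ of $t$. Active vertices in the same $s$-class belong to the same group. Hence $t$ lies in at most $2c$ of the subtrees. Process the subtrees in order of increasing depth of their top nodes. Every earlier subtree that meets the current one contains its top node. We can therefore assign $2c$ colors greedily so that intersecting subtrees get different colors.

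Give each vertex the color of its group. If $x$ and $y$ are adjacent, then their lowest common ancestor lies in the subtrees of both their groups. So adjacent vertices of the same color belong to the same group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~3 implies condition~2, because $\cw(G^m)\le\cw(H^m)\le4(m+1)^\ell$ for $m\ge m_0$ by Proposition~\ref{prop:ST}. Condition~2 clearly implies condition~1.

Assume condition~1, and fix $k$ and $\rho$ with $\rw(G^k)\le\rho$ for all $G\in{\cal G}$. Define the constants
\[
R=(\rho+2)k,\quad c=(R+1)^{2^{\rho+1}},\quad h=6c,\quad r=2hR,\quad g=2(2r+1)^{2^{\rho+1}},\quad m_0=6r.
\]
Let $G\in{\cal G}$, and let $T$ be a layout of rank at most $\rho$ for $G^k$. By Theorem~\ref{thm:large}, the module-width of $T$ is at most $c$ for $G^R$, at most $(R+2)^{2^{\rho+1}}$ for $G^{R+1}$, and at most $g/2$ for $G^{2r}$. In what follows, selected edges refer to the graph $W=G^R$ and the layout $T$.

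Apply Lemma~\ref{lem:coloring} to $G^{2r}$, obtaining a coloring $\gamma$ with $g$ colors. For every component $Z$ of the subgraph of $G^{2r}$ induced by color $i$, call the set $\bigcup_{z\in Z}N^r_G[z]$ a \emph{cluster of color $i$}. Clusters have the following properties:
\begin{itemize}
\item distinct clusters of the same color are disjoint;
\item any two vertices of a cluster are at distance at most $6r$ in $G$;
\item for every vertex $z$, some cluster of color $\gamma(z)$ contains $N^r_G[z]$.
\end{itemize}
Call two distinct vertices $x$ and $y$ \emph{close} if $N^R_G[x]\subseteq N^{R+1}_G[y]$ and $N^R_G[y]\subseteq N^{R+1}_G[x]$. Vertices adjacent in $G$ are close.

We can now define $H$.
\begin{itemize}
\item The \emph{main vertices} are the pairs $(x,i)$ such that $x$ lies in a cluster of color $i$. We identify $x\in V(G)$ with $(x,\gamma(x))$.
\item Two main vertices $(x,i)$ and $(y,i)$ are joined by an \emph{ordinary edge} if $x$ and $y$ are close and lie in the same cluster of color $i$.
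\item For every ordered pair of distinct main vertices $(x,i)$ and $(y,j)$ such that $x=y$ or $x$ selects $y$, we add a path of length $R$ between them, with new internal vertices. These paths are called \emph{links}.
\end{itemize}

\noindent{\it Claim 1. For all $u,v\in V(G)$, we have $\dist_G(u,v)\le\max\{\dist_H(u,v),m_0\}$.}

\begin{proof}[Proof of claim]
For all $x,y\in V(G)$, including the case $x=y$, put $\delta(x,y)=\max\{\dist_G(x,y),R\}$. We first show that
\begin{equation}\label{eq:close}
\delta(x,w)\le\delta(y,w)+1\qquad\text{whenever $x$ and $y$ are close.}
\end{equation}
If $\dist_G(y,w)\le R$, then $\dist_G(x,w)\le R+1$, as required. If $R<\dist_G(y,w)<\infty$, let $w'$ be the vertex at distance $R$ from $y$ on a geodesic from $y$ to $w$. Then $\dist_G(x,w')\le R+1$, and so $\dist_G(x,w)\le\dist_G(y,w)+1$. The case of infinite distance is trivial.

If a link joins $(x,i)$ and $(y,j)$, then $\dist_G(x,y)\le R$, and therefore
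\begin{equation}\label{eq:link}
\delta(x,y)=R\qquad\text{and}\qquad\delta(x,w)\le\delta(y,w)+R\ \text{ for all }w.
\end{equation}
Both (\ref{eq:close}) and (\ref{eq:link}) remain true when $x$ and $y$ are exchanged.

A path in $H$ from $u$ to $v$ is a sequence of ordinary edges and entire links. If it uses no link, then $u$ and $v$ lie in a common cluster, and $\dist_G(u,v)\le6r=m_0$. Otherwise, start with one link of the path. Its length equals the value of $\delta$ on the first coordinates of its ends. Extend this subpath to the whole path, adding one ordinary edge or link at a time at either end. By (\ref{eq:close}) and (\ref{eq:link}), each step increases the value of $\delta$ on the ends by at most the length added. Hence $\dist_G(u,v)\le\delta(u,v)$ is at most the length of the path.
\end{proof}

\noindent{\it Claim 2. For all $u,v\in V(G)$, we have $\dist_H(u,v)\le\max\{\dist_G(u,v),m_0\}$.}

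\begin{proof}[Proof of claim]
We may assume that $d=\dist_G(u,v)$ is finite. A path of $G$ of length at most $r$ that contains a vertex $z$ lies in a cluster of color $\gamma(z)$. It therefore lifts to a path of ordinary edges whose vertices have second coordinate $\gamma(z)$.

If $d<hR$, lift a geodesic from $u$ to $v$ using the color $\gamma(u)$. If $\gamma(u)\ne\gamma(v)$, continue along a link from $(v,\gamma(u))$ to $(v,\gamma(v))$. This gives $\dist_H(u,v)\le d+R\le m_0$.

Suppose that $d\ge hR$. Cut a geodesic from $u$ to $v$ into $q\ge1$ blocks of length $hR$, followed by a shorter remainder. The ends of each block are at distance exactly $h$ in $G^R$. By Lemma~\ref{lem:selected}, they are joined by a path of $h$ edges of $G^R$, one of which is selected. Replace each of these edges with a geodesic of $G$. The $h$ geodesics have length at most $R$ each and at least $hR$ in total, so each has length exactly $R$.

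We obtain a geodesic of $G$ from $u$ to $v$ of the form
\[
Q_0\,I_1\,Q_1\cdots I_q\,Q_q ,
\]
where each $I_i$ has length $R$ and its ends form a selected edge, and each $Q_i$ has length at most $2hR=r$. Lift $Q_0$ using the color $\gamma(u)$, lift $Q_q$ using $\gamma(v)$, and lift every other $Q_i$ using the color of any of its vertices. Consecutive lifts are joined by a link. Hence $\dist_H(u,v)\le d$.
\end{proof}

The two claims give $H^m[V(G)]=G^m$ for all $m\ge m_0$. It remains to bound the size and the clique-width of $H$.

\medskip
\noindent{\it Claim 3. The graph $H$ is produced from a labeling of $T$ by an MSO transduction that depends only on $k$ and $\rho$.}

\begin{proof}[Proof of claim]
For each of $G^R$ and $G^{R+1}$, number the classes at every node of $T$. Label every internal node $t$ with the following data for both graphs:
\begin{itemize}
\item which $t$-class contains each class at a child of $t$;
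\item which classes at the left child are completely joined to which classes at the right child (there are no edges between the other pairs).
\end{itemize}
The labels come from a fixed finite alphabet. The number of the class of a leaf at one of its ancestors is computed by a finite automaton running along the path between them. It is therefore definable in MSO, and so are the edge relations of $G^R$ and $G^{R+1}$.

Closeness is definable from these two relations, and the map $\tau$ is definable from $G^R$ and the tree. For each $i\le c$, the partial function sending $x$ to the neighbor it selects for the $i$-th class at $\tau(x)$ is definable, since $h$ is a constant and the tree is ordered. The transduction guesses $\gamma$. The graphs $G^r$ and $G^{2r}$ are fixed powers of $G^R$, and connectivity is expressible in MSO. So the main vertices and the ordinary edges are definable.

Finally, every leaf $x$ is responsible for at most $g$ main vertices $(x,i)$, and for at most $(c+1)g^2$ links starting at them. Each such link is specified by two colors and by either the identity map or one of the $c$ selection functions. Thus the internal vertices of the links can be represented by a fixed number of copies of $x$, and their adjacencies are definable.
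\end{proof}

By Claim~3 and Proposition~\ref{prop:MSO}, $\cw(H)$ is bounded in terms of $k$ and $\rho$. The count at the end of the proof of Claim~3 gives $|V(H)|\le(g+(c+1)g^2R)\,|V(G)|$. This establishes condition~3.
\end{proof}

\section{Graph classes with a prescribed spectrum}\label{sec:spectra}

It was shown in~\cite{BGMS} that the least element of a spectrum can be any positive integer. We now describe all spectra.

\begin{theorem}\label{thm:spectra}
For every set $S$ of positive integers, the following are equivalent:
\begin{enumerate}
\item $S$ is the spectrum of a graph class.
\item $S$ is the spectrum of a finitely defined graph class.
\item $S$ is empty, or $S$ is closed under taking multiples and contains all but finitely many positive integers.
\end{enumerate}
\end{theorem}

For each $m$, we construct a class in which exactly the divisors of $m$ give unbounded clique-width. Its members are chains of cliques, related to those used to build minimal classes of unbounded clique-width~\cite{BC}.

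\begin{definition}
For $m\ge1$, an \emph{$m$-layering} of a graph is a partition of its vertex set into possibly empty cliques $L_0,\ldots,L_m$, called \emph{layers}, such that:
\begin{itemize}
\item every edge lies inside a layer or joins two consecutive layers;
\item for $0<i<m$, every vertex of $L_i$ has at most one neighbor in $L_{i-1}$ and at most one in $L_{i+1}$;
\item every vertex of $L_0\cup L_m$ has at most four neighbors outside its layer.
\end{itemize}
Let ${\cal L}_m$ be the class of graphs that have an $m$-layering.
\end{definition}

Fix a graph $G$ with an $m$-layering. A path is \emph{straight} if it meets every layer at most once. For $k\ge1$, let $F_k$ be the spanning subgraph of $G^k$ in which two vertices are adjacent if they are joined by a straight path of length exactly $k$.

\begin{lemma}\label{lem:types}
For every $k\ge1$, we have $|\rw(G^k)-\rw(F_k)|\le(m+1)^3$. If $k$ does not divide $m$, then $F_k$ is a forest.
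\end{lemma}

\begin{proof}
The \emph{type} of a vertex $x$ consists of the index of its layer, and the least and greatest indices of layers reachable from $x$ by a straight path. There are at most $(m+1)^3$ types. Let $E=E(G^k)\setminus E(F_k)$. We show that membership in $E$ depends only on types. It follows that, on every cut, the matrices of $G^k$ and $F_k$ differ by a matrix of rank at most $(m+1)^3$, which proves the first statement.

Let $xy\in E$ with $x\in L_i$, $y\in L_j$ and $i\le j$. Let $x'\ne y'$ have the same types as $x$ and $y$, respectively. If $j-i\ge k$, then a path of length at most $k$ from $x$ to $y$ is straight and has length $k$, contrary to $xy\notin E(F_k)$. Hence $j-i<k$, and so $x'y'\notin E(F_k)$. It remains to show that $\dist_G(x',y')\le k$.

Let $P$ be a geodesic from $x$ to $y$. As the layers are cliques, $P$ never returns to a layer it has left, so the layer index does not decrease along $P$. Suppose first that $P$ is straight. Then a straight path leads from $x'$ to $L_j$, and at most one further edge reaches $y'$. So $\dist_G(x',y')\le j-i+1\le k$.

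Otherwise, let $e\subseteq L_a$ and $e'\subseteq L_b$ be the first and last edges of $P$ that lie inside a layer; possibly $e=e'$. The parts of $P$ before $e$ and after $e'$ are straight. By equality of types, we can replace them with straight paths of the same lengths from $x'$ to $L_a$ and from $L_b$ to $y'$. Since $L_a$ and $L_b$ are cliques, the pieces can be reconnected with at most one edge in place of each of $e$ and $e'$. Hence $\dist_G(x',y')\le\dist_G(x,y)\le k$.

For the second statement, suppose that $F_k$ has a cycle. All its vertices lie in layers whose indices are congruent modulo $k$. A vertex of the cycle with the greatest index is the end of two distinct straight paths descending by $k$ layers. This is possible only for a vertex of $L_m$. Similarly, a vertex with the least index lies in $L_0$. So $k$ divides $m$.
\end{proof}

For $n\ge2$, take the $n\times n$ grid, with bipartition $(U,U')$, and replace every edge with a path of length $m$. Let $L_i$ consist of the vertices in position $i$ on these paths, counted from the end in $U$, and turn every $L_i$ into a clique. Call the resulting graph $B_{m,n}$. It belongs to ${\cal L}_m$.

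\begin{lemma}\label{lem:Lm}
The class ${\cal L}_m$ is finitely defined, and $\Sp({\cal L}_m)$ consists of the positive integers that do not divide $m$. For every divisor $k$ of $m$, the graphs $B_{m,n}^k$, $n\ge2$, have unbounded clique-width.
\end{lemma}

\begin{proof}
If $k$ does not divide $m$, then Lemma~\ref{lem:types} gives $\rw(G^k)\le(m+1)^3+1$ for all $G\in{\cal L}_m$. Suppose that $k$ divides $m$. For $G=B_{m,n}$, the subgraph of $F_k$ induced by $L_0\cup L_k\cup L_{2k}\cup\cdots\cup L_m$ is the $n\times n$ grid with every edge replaced by a path of length $m/k$. These graphs have unbounded clique-width~\cite[Example~1]{BGMS}. By Lemma~\ref{lem:types} and Proposition~\ref{prop:widths}, so do the graphs $B_{m,n}^k$.

To show that ${\cal L}_m$ is finitely defined, view a layering as a map to $\{0,\ldots,m\}$. Such a map is an $m$-layering if and only if its restriction to every set of at most six vertices is one. In particular, ${\cal L}_m$ is hereditary.

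A clique meets at most two layers, and no vertex has five neighbors outside its layer. So every clique with at least nine vertices lies in a single layer. It follows that the layers with at least nine vertices are the same sets in all $m$-layerings of a graph. At most $8(m+1)$ vertices lie outside these sets. Hence every graph has at most $N=(m+1)^{9(m+1)}$ different $m$-layerings.

Let $G$ be a minimal forbidden induced subgraph for ${\cal L}_m$, and suppose that $|V(G)|>(m+1)(6N+10)$. Deleting a vertex and taking a layering, we find a clique $L$ with $|L|\ge6N+10$. Choose $Z\subseteq L$ with $|Z|=6N+1$. For $z\in Z$, take an $m$-layering $f_z$ of $G-z$. It is constant on $L\setminus\{z\}$, and we extend it to $z$ by the same value.

Since $f_z$ is constant on $L$, it is determined by its restriction to $G-Z$, which is an $m$-layering of $G-Z$. Thus seven of the maps $f_z$ are equal to a single map $f$. Every set of at most six vertices avoids one of these seven vertices $z$, so $f$ restricts to an $m$-layering on it. Therefore $f$ is an $m$-layering of $G$, a contradiction.
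\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Condition~2 implies condition~1. Since $G^{ak}=(G^k)^a$, every spectrum is closed under taking multiples by Proposition~\ref{prop:ST}. A nonempty spectrum is cofinite by Corollary~\ref{cor:large}. So condition~1 implies condition~3.

Assume condition~3. The class of all graphs has empty spectrum, for example by Lemma~\ref{lem:Lm}, and the spectrum of the class of edgeless graphs contains every positive integer. In the remaining case, the set $D$ of positive integers outside $S$ is finite, nonempty and closed under taking divisors. Let ${\cal G}=\bigcup_{m\in D}{\cal L}_m$. By Lemma~\ref{lem:Lm}, $\Sp({\cal G})$ consists of the integers that divide no member of $D$, so $\Sp({\cal G})=S$.

A graph outside ${\cal G}$ contains, for each $m\in D$, an induced subgraph of bounded size that is not in ${\cal L}_m$. The vertices of these subgraphs together induce a graph of bounded size outside ${\cal G}$. Hence ${\cal G}$ is finitely defined.
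\end{proof}

For example, the squares of the graphs in ${\cal L}_3$ have bounded clique-width, while their cubes do not. This answers (Q1) and (Q2) negatively. A closer look at the graphs $B_{m,n}$ shows that the threshold in Theorem~\ref{thm:large} is almost optimal.

\begin{proposition}\label{prop:sharp}
Let $2\le k<m$, where $k$ does not divide $m$. Then $\rw(B_{m,n}^k)\le\lfloor m/k\rfloor+2$ for all $n$. Consequently, for all $k\ge2$ and $\rho\ge3$, there is a class whose $k$-th powers have rank-width at most $\rho$ and whose $((\rho-1)k-1)$-th powers have unbounded clique-width.
\end{proposition}

\begin{proof}
Let $G=B_{m,n}$ and $q=\lfloor m/k\rfloor$. Every vertex lies on a straight path from $L_0$ to $L_m$. Therefore $G^k$ is the edge-disjoint union of the forest $F_k$ and the graph $J$ that joins all pairs of vertices whose layer indices differ by less than $k$.

For $0\le s<k$, let $V_s$ be the union of the layers with index congruent to $s$ modulo $k$. No edge of $F_k$ joins two different sets $V_s$. Take a layout of rank at most $1$ for each forest $F_k[V_s]$, and combine these layouts so that the new nodes correspond to the sets $V_0\cup\cdots\cup V_s$.

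If $X_t\subseteq V_s$, then $X_t$ meets at most $q+1$ layers. So $J$ contributes at most $q+1$ to the rank of the cut, and $F_k$ contributes at most $1$. If $X_t=V_0\cup\cdots\cup V_s$, then no edge of $F_k$ crosses the cut. A vertex of $L_i$ in $X_t$ is adjacent to a vertex of $L_j$ outside $X_t$ exactly when $\lfloor i/k\rfloor-\lfloor j/k\rfloor\in\{0,1\}$. Hence the matrix of this cut has at most $q+1$ distinct rows.

For the last statement, take $m=(\rho-1)k-1$ and apply Lemma~\ref{lem:Lm}.
\end{proof}

Taking $m=k+1$, we see that for every $k\ge2$ there are graphs $G$ with $\rw(G^k)\le3$ and arbitrarily large $\cw(G^{k+1})$.

\section{Graphs without short odd cycles}\label{sec:odd}

In the graphs $B_{m,n}$, leaving a straight path costs exactly one extra step, and this is what hides the structure from most powers. Parity prevents this in bipartite graphs.

\begin{theorem}\label{thm:odd}
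Let $G$ be a graph with no odd cycle of length less than $4k$, and suppose that $\cw(G^k)\le\ell$. Then $\cw(G^m)\le2(m-k+3)^{8\ell}$ for every $m\ge k$. In particular, every bipartite graph $G$ satisfies $\cw(G^{k+1})\le2\cdot4^{8\,\cw(G^k)}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Take a layout of module-width at most $\ell$ for $G^k$ and a node $t$. Let $X=X_t$ and $Y=V(G)\setminus X$. Let $A$ be a $t$-class of $G^k$ such that $B=N_{G^k}(A)\cap Y$ is nonempty, and fix $a_0\in A$ and $b_0\in B$.

For $a\in A$ and $b\in B$, geodesics joining $a,b,a_0,b_0,a$ in turn form a closed walk of length at most $4k$. Its length is even, by the hypothesis on odd cycles. Split $A$ according to the parity of $\dist_G(a,b_0)$, and split $B$ according to the parity of $\dist_G(a_0,b)$. For any two nonempty parts $A'\subseteq A$ and $B'\subseteq B$, all distances between $A'$ and $B'$ then have the same parity. Let $w\in\{k-1,k\}$ have this parity. Then $(A',B',w)$ and $(B',A',w)$ are portals. In total we obtain at most $8\ell$ portals, and we claim that they are exact beyond $k$.

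Let $p_0\ldots p_d$ be a geodesic with $p_0\in X$ and $p_d\in Y$. If $d\le k$, then one of the portals has $p_0$ in its first set and $p_d$ in its second, and we are done.

Let $d>k$. There are two vertices of the geodesic, one in $X$ and one in $Y$, at distance $k-1$ or $k$. Otherwise, for $0\le i\le d-k$, the vertices $p_i$, $p_{i+k}$ and $p_{i+1}$ would lie in the same part. This would give $p_{d-k}\in X$ and then $p_d\in X$, which is false. By parity, the portal containing these two vertices has length equal to their distance. So it satisfies the required inequality.

Lemma~\ref{lem:portals}, with $w_0=k-1$, shows that the layout has module-width at most $(m-k+3)^{8\ell}$ for $G^m$. Proposition~\ref{prop:widths} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results also bear on the hereditary classes ${\cal C}_{k,\ell}$ proposed in~\cite{BGMS}, which consist of the graphs all of whose induced subgraphs have $k$-th powers of clique-width at most $\ell$. By Corollary~\ref{cor:large}, ${\cal C}_{k,\ell}\subseteq{\cal C}_{m,2(m+1)^{2\ell}}$ for all $m\ge(\ell+2)k$. On the other hand, fix $k$ and $m$. By Proposition~\ref{prop:ST} and Lemma~\ref{lem:Lm}, every ${\cal C}_{k,\ell}$ is contained in some ${\cal C}_{m,\ell'}$ if and only if $k$ divides $m$.

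Theorem~\ref{thm:main} is a metric characterization, and we have not obtained a description of power-bounded hereditary classes by forbidden induced subgraphs. We also do not know whether the new vertices in our construction are necessary.

\begin{problem}
Can the graph $H$ in Theorem~\ref{thm:main} always be chosen with $V(H)=V(G)$?
\end{problem}

For $k\ge2$ and $\rho\ge3$, let $m(k,\rho)$ be the least integer such that every class whose $k$-th powers have rank-width at most $\rho$ has all integers $m\ge m(k,\rho)$ in its spectrum. We have shown that
\[
(\rho-1)k\le m(k,\rho)\le(\rho+2)k.
\]

\begin{problem}
Determine $m(k,\rho)$ exactly.
\end{problem}

\end{document}
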